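# Rank, determinant, and the K-theoretic Hall algebras of orthosymplectic quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neguț proved that the localized K-theoretic Hall algebras of certain quivers with potential surject onto the positive halves of quantum affine and toroidal orthosymplectic superalgebras. We give a short proof. The two terms of a matrix factorization of $f$ have the same rank if $f\neq0$, and the same determinant if $f$ is irreducible. The first fact gives the ordinary wheel conditions, and the second gives the order-two "scary" one. We also show that the shuffle realization theorem used by Neguț can be bypassed, by a criterion valid for any quiver with potential.

## 1. Introduction

Let $\mathfrak g$ be $\mathfrak{osp}_{m|n}$ or a non-special $\widehat{\mathfrak{osp}}_{m|n}$, and let $(Q,W)$ be the quiver with potential attached to it in [N]. Write $\mathcal K=K^T_{\rm crit}(Q,W)_{\rm loc}$. Pădurariu [P] constructed an algebra homomorphism $\iota$ from $\mathcal K$ to the big shuffle algebra $\mathcal V$.

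Let $\mathring{\mathcal S}\subset\mathcal V$ be the subalgebra generated by the one-variable elements $z_{i1}^d$. As in [N, §2], $U_q^+(L\mathfrak g)$ is the quotient of the quadratic loop algebra by the kernel of $e_{i,d}\mapsto z_{i1}^d$, so $U_q^+(L\mathfrak g)\cong\mathring{\mathcal S}$. That this quotient has the Drinfeld–Serre presentation is a theorem of [NT]. It concerns the target alone, and like [N] we take it as given.

**Theorem 1** (Neguț [N]). *The image of $\iota$ is $\mathring{\mathcal S}$. Hence there is a surjective algebra homomorphism $\mathcal K\twoheadrightarrow U_q^+(L\mathfrak g)$.*

**The known proof.** The only proof we know of is that of [N]. It shows
$$\mathring{\mathcal S}\subseteq\operatorname{Im}\iota\subseteq\mathcal S=\mathring{\mathcal S},$$
where $\mathcal S$ is defined by wheel conditions. The equality is the shuffle realization of Neguț and Tsymbaliuk [NT]. The work in [N] is the middle inclusion.

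For ordinary wheels, [N] follows Zhao [Z] and refers to earlier papers for the details. For the scary wheel, it passes to the $G$-theory of the zero fibre, reduces to a maximal torus, and restricts to a nine-dimensional stratum. It then computes the equivariant $G$-theory of the complement of a quadric cone, using two vector bundles on $\mathbb P^1$.

**What is new.**

1. Section 3 proves Theorem 1 for all the diagrams and coefficients allowed in [N]. It takes the same inputs from [P] and [NT], and replaces all the geometry just described by one lemma of linear algebra. This is the simpler proof, and it is complete at the end of that section.

2. Sections 4 and 5 prove $\operatorname{Im}\iota=\mathring{\mathcal S}$ without the shuffle realization. Classical theorems on the topology of algebraic maps replace both the wheel conditions and the type-by-type combinatorics of [NT]. The criterion obtained (Theorem 3) applies to arbitrary quivers, and it explains the non-special hypothesis.

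The idea of restricting to points where the potential is nonzero is Zhao's. That a matrix factorization of a prime has determinant a power of that prime, up to a unit, goes back to Eisenbud [E]. Section 4 uses localization at semisimple elements as in [CG], and approximation by framed moduli as in [DM].

## 2. Setting

### 2.1. The algebras

Let $Q$ be a finite quiver. A torus $T$ scales each arrow $\alpha$ by a character $t_\alpha$, called its *weight*. Loops have nontrivial weight, and $W$ is a linear combination of cycles of weight $1$.

Fix $\tau\in T$ with algebraically independent coordinates. Evaluation at $\tau$ embeds $\mathbb K=\operatorname{Frac}(\operatorname{Rep}_T)$ in $\mathbb C$, and inclusions of $\mathbb K$-subspaces can be checked over $\mathbb C$. In Theorem 1, $T=\mathbb C^*$, and we are taking $q$ to be a transcendental number.

For a dimension vector $\mathbf n$, let $X$ be the representation space and put $f=\operatorname{tr}W$. Let $G=\prod GL_{n_i}$, with diagonal torus $H$ and Weyl group $\mathfrak S$. Call the pairs $k=(i,u)$, $1\le u\le n_i$, *slots*. They index basis vectors, on which $z\in H$ acts by $z_k^{-1}$.

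The coordinates on $X$ are the matrix *entries* $(\alpha:k\to l)$, and $(z,\tau)$ scales such an entry by $t_\alpha z_k/z_l$. The fixed subspace $X^z$ of $(z,\tau)$ is therefore spanned by the entries with $z_l=t_\alpha z_k$.

The shuffle algebra has components $\mathcal V_{\mathbf n}=K^{G\times T}(X)_{\rm loc}=\mathbb K[z_k^{\pm1}]^{\mathfrak S}$, and its product has kernel
$$\zeta_{ij}(x)=(1-x)^{-\delta_{ij}}\prod_{\alpha:i\to j}(1-t_\alpha x).$$
As in [N], we suppress monomial normalizations. They are units and affect nothing below.

Since $X$ is smooth, $\mathcal K_{\mathbf n}$ is spanned by *factorizations* $E$. These are pairs of $G\times T$-equivariant vector bundles with equivariant maps $d_0:E_0\to E_1$ and $d_1:E_1\to E_0$, both of whose composites equal $f$. The homomorphism of [P, Proposition 3.6] forgets the differential: $\iota[E]=[E_0]-[E_1]$. As a function on $H$, this is the supercharacter of the fibre at the origin,
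$$\chi_E(z)=\operatorname{tr}\big((z,\tau),E_0|_0\big)-\operatorname{tr}\big((z,\tau),E_1|_0\big).$$

### 2.2. The quivers

An *edge* is a pair of opposite arrows $a,a^*$ of the same weight. Its *returns* are the 2-cycles $a^*a$ and $aa^*$ at its endpoints. Paths compose from right to left.

Each diagram has a *body*, which is a chain of edges of weights $q^{\pm1}$. A vertex between two edges of equal weight $t$ carries a loop of weight $t^{-2}$. A vertex between edges of inverse weights carries none. At a free end either may occur.

In every diagram, the following cycles are *wheels* whenever they have weight $1$:

- $\omega R$, for a loop $\omega$ and a return $R$ at the same vertex;
- $LR$, for two returns at a vertex without a loop.

A finite diagram ends in one of the following *heads*, attached at a body vertex called the *neck*. Here $v=q^{\pm1}$, and the loop rule holds at the neck with the head counted as one edge of weight $v$.

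**Type B.** An edge of weight $v$ joins $N-1$ to $N$, with return $L$ at $N$.

- B1: $N$ has a loop $\rho$ of weight $v^{-1}$, and $\rho^2L$ is a wheel.
- B2: $N$ has loops $\rho,\omega$ of weights $v,v^{-2}$, and $\rho^2\omega$ is a wheel.

**Type D.** Edges of weight $v$ join $N-2$ to the tips $N-1$ and $N$.

- D1: each tip has a loop of weight $v^{-2}$.
- D2: an edge of weight $v^{-2}$ joins the tips, and both oriented triangles are wheels.

**Type C.** There is an edge $b:N-1\to N$ of weight $v^2$, and a loop $\epsilon$ of weight $v^{-4}$ at the tip $N$. Put $\rho=b^*b$. The preceding edges are $a:N-2\to N-1$ and $c:N-3\to N-2$.

- C1: $N-1$ has a loop $\omega$, and $\rho\omega^2$ is a wheel.
- C2: neither $N-1$ nor $N-2$ has a loop, and $\rho(aa^*)^2$ is a wheel.
- C3: $N-1$ has no loop and $N-2$ has a loop $\omega$. Put $R_1=cc^*$, $R_2=a^*a$ and $\eta=a^*\rho a$.

The potential $W$ is the sum of the wheels with arbitrary nonzero coefficients. For a head C3, the two wheels $\omega R_1,\omega R_2$ come with two extra terms:
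$$\gamma_1\omega R_1+\gamma_2\omega R_2+\gamma_3\eta R_1+\gamma_4\eta R_2,\qquad \gamma_1\gamma_2\ne0,\quad \gamma_1\gamma_4\neq\gamma_2\gamma_3. \tag{1}$$
In small rank, terms and conditions involving absent vertices are omitted.

An *extended* (affine) diagram has a head at each end. The necks are distinct, and non-adjacent in type CC. Let $\Pi$ be the product of the edge weights from one end to the other, with a fork contributing $v$ once. The diagram is *non-special* if
$$\Pi^2\prod_{\text{heads of type B}}t_\rho\neq1. \tag{2}$$
This restates the definition in [N]. If exactly one head has type B, the left side is an odd power of $q$. Otherwise it is the square of the product used there.

### 2.3. Wheel conditions

The subspace $\mathcal S\subset\mathcal V$ consists of the $\chi$ satisfying the following conditions.

**(W1)** For each wheel $\alpha_r\cdots\alpha_1$ and distinct slots $k_1,\dots,k_r=k_0$ along it, $\chi(z)=0$ whenever $z_{k_j}=t_{\alpha_j}z_{k_{j-1}}$ for all $j$.

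**(W2)** For each head C3, $\chi$ becomes divisible by $(s-1)^2$ under the substitution
$$z_{N-3,1}=z_{N,1}=wv^2,\qquad (z_{N-2,1},z_{N-2,2})=(wv^3,\ swv),$$
$$(z_{N-1,1},z_{N-1,2},z_{N-1,3})=(wv^4,\ wv^2,\ w).$$

The shuffle realization [NT, Theorems 1.1–1.3 and 1.5] states that $\mathcal S=\mathring{\mathcal S}$ for all finite and all non-special extended diagrams.

## 3. Proof of Theorem 1

Over the connected space $X^z$, the bundles $E_0,E_1$ split into eigenbundles $E_0^\mu,E_1^\mu$ of $(z,\tau)$, and the differentials respect this splitting. In particular, $\chi_E(z)$ can be computed in the fibre at any point of $X^z$.

**Lemma 2.** *Let $E$ be a factorization and let $z\in H$.*

*(a) If $f(x)\ne0$ for some $x\in X^z$, then $\chi_E(z)=0$.*

*(b) Let $\lambda:\mathbb C^*\to H$ be a cocharacter, and let $A\subseteq X^z$ be a $\lambda$-stable affine subspace containing a $\lambda$-fixed point $x$. If $f|_A$ is an irreducible polynomial, then $(s-1)^2$ divides $\chi_E(z\lambda(s))$.*

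*Proof.* (a) At $x$, the map $d_0$ is an isomorphism commuting with $(z,\tau)$.

(b) Restrict to $A$. Since $f|_A\neq0$, the bundles $E_0^\mu$ and $E_1^\mu$ have the same rank $r$, and on them $\det d_0\cdot\det d_1=f^r$. By irreducibility, $f^{-e}\det d_0$ is a $\lambda$-equivariant isomorphism $\det E_0^\mu\to\det E_1^\mu$ for some $e$.

So the $\lambda$-weights $m_{\mu1},\dots,m_{\mu r}$ of $E_0^\mu|_x$ and $m'_{\mu1},\dots,m'_{\mu r}$ of $E_1^\mu|_x$ have equal sums. Therefore
$$\chi_E(z\lambda(s))=\sum_\mu\mu\sum_j\big(s^{m_{\mu j}}-s^{m'_{\mu j}}\big)$$
vanishes at $s=1$ together with its derivative. ∎

**Generators.** In total dimension one at a vertex $i$, the structure sheaf of the origin, with zero differential, is a coherent factorization, because $f(0)=0$. The images of its twists under $\iota$ are $z_{i1}^d\prod_\alpha(1-t_\alpha^{-1})$, where $\alpha$ runs over the loops at $i$. The product is a nonzero element of $\mathbb K$. Hence
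$$\mathring{\mathcal S}\subseteq\operatorname{Im}\iota. \tag{3}$$

**Condition (W1).** Let $x\in X^z$ have the entries $(\alpha_j:k_{j-1}\to k_j)$ equal to $1$, and all others zero. Closed walks along these entries spell only powers of the wheel, up to rotation. No monomial of $W$ is a proper power, since each contains some arrow exactly once. So $f(x)$ is the coefficient of the wheel, which is nonzero. Apply Lemma 2(a).

**Condition (W2).** Take $z$ as in (W2) with $s=1$, and with arbitrary nonzero values of $w$ and the remaining variables. Put $k=(N-2,1)$ and $l=(N-2,2)$, and let $\lambda$ scale $z_l$. The following four routes use nine entries of $X^z$:
$$R_1:\ k\to(N-3,1)\to l,\qquad R_2:\ k\to(N-1,2)\to l,$$
$$\omega:\ l\to k,\qquad \eta:\ l\to(N-1,3)\to(N,1)\to(N-1,1)\to k.$$

Each route has exactly one entry touching $l$. Let these four entries be free coordinates $x_1,x_2,y_1,y_2$, in the order listed. Set the other five equal to $1$, and all remaining entries to $0$. This defines a $\lambda$-stable affine subspace $A\subseteq X^z$, whose point $x_1=x_2=y_1=y_2=0$ is $\lambda$-fixed.

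Every monomial of $W$ outside (1) contains an arrow that vanishes on $A$. Thus
$$f|_A=\gamma_1y_1x_1+\gamma_2y_1x_2+\gamma_3y_2x_1+\gamma_4y_2x_2.$$
Since $\gamma_1\gamma_4\neq\gamma_2\gamma_3$, this quadratic form has rank four, so it is irreducible. Apply Lemma 2(b).

We have shown $\mathring{\mathcal S}\subseteq\operatorname{Im}\iota\subseteq\mathcal S$. Since $\mathcal S=\mathring{\mathcal S}$, Theorem 1 follows. ∎

## 4. Bypassing the shuffle realization

Let $(Q,W)$ now be any quiver with potential as in §2.1. A *graded Jacobi module* is a critical point of $f$ that lies in some $X^z$. Equivalently, it is a finite-dimensional representation satisfying the relations $\partial W/\partial\alpha=0$, graded by the group $\mathbb C^*$ so that each arrow multiplies degrees by its weight. A representation is *nilpotent* if all sufficiently long paths act by zero.

**Theorem 3.** *If every graded Jacobi module is nilpotent, then $\operatorname{Im}\iota=\mathring{\mathcal S}$.*

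We use four standard results. Cohomology has complex coefficients.

- **Framed moduli** [ER, Proposition 3.6]. Quiver representations of a fixed dimension, equipped with $m$ vectors at each vertex that together generate the representation, have a smooth moduli space. It is a quotient by a free action, and it is projective over the affine quotient of the representation space.
- **Decomposition theorem** [BBD, 6.2.5]. If $\pi:Y\to Z$ is proper and $Y$ is smooth, then $R\pi_*\mathbb C$ is a direct sum of shifts of simple perverse sheaves.
- **Vanishing cycles** [Di, §§4.2, 5.2]. There is a distinguished triangle $\phi_f\mathcal F\to\mathcal F|_{f=0}\to\psi_f\mathcal F$, where the stalks of $\psi_f\mathcal F$ are the cohomology of Milnor fibres. With this shift, $\phi_f$ preserves perversity and commutes with proper pushforward. On a smooth variety, $\phi_f\mathbb C$ is supported on the critical locus.
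- **Deligne's theorem** [De, Proposition 8.2.7], in homological form. Let $Y_0$ be a proper (that is, compact) subvariety of a smooth variety $Y$, and let $\widetilde Y\to Y_0$ be a surjection from a smooth proper variety. Then $H_*(\widetilde Y)$ and $H_*(Y_0)$ have the same image in $H_*(Y)$.

*Proof.* The proof of (3) applies to any quiver. It remains to show that $\chi_E\in\mathring{\mathcal S}$ for each factorization $E$.

**Step 1: localization.** For a total order $\prec$ on the slots, let $\Phi_\prec$ be the product of $1-t_\alpha z_k/z_l$ over all entries $(\alpha:k\to l)$ with $k\prec l$. Let $J\subseteq\mathbb C[H]$ be the ideal generated by the $\Phi_\prec$. Put $\Delta=\prod_i\prod_{u<u'}(z_{iu}-z_{iu'})$. The shuffle formula gives
$$\mathring{\mathcal S}_{\mathbf n}\otimes_{\mathbb K}\mathbb C=\Big\{\sum_{\sigma\in\mathfrak S}\sigma(h/\Delta)\ :\ h\in J\Big\}.$$
This is an ideal of $\mathbb C[H]^{\mathfrak S}$, so membership can be tested in the completion at each point.

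Fix $p\in H$. Let $G'$ be its centralizer in $G$, with Weyl group $\mathfrak S'$, and put $X'=X^p$. The pair $(X',G')$ is the representation space of a quiver whose vertices are the eigenspaces of $p$ at the vertices of $Q$. This quiver has no loops, because the loops of $Q$ have nontrivial weight.

Writing $z=pe^y$ identifies the completion at $p$ with
$$\mathbb C[[y]]^{\mathfrak S'}=\prod_jH^j_{G'}(X').$$
The corresponding completion of $\mathbb C[H]$ is a product of local rings indexed by the orbit of $p$. Take $h$ supported on the factor at $p$, and absorb the factors of $\Phi_\prec$ and $\Delta$ that are units there. This shows that the completed ideal contains all the elements
$$\sum_{\sigma\in\mathfrak S'}\sigma\big(h\,\Phi'_\prec/\Delta'\big),\qquad h\in\mathbb C[y]. \tag{4}$$
Here $\Phi'_\prec=\prod(y_k-y_l)$ runs over the entries of $X'$ with $k\prec l$, and $\Delta'$ is the product of the positive roots of $G'$.

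The Taylor series of $\chi_E$ at $p$ is $\sum_\mu\mu\,(\operatorname{ch}E_0^\mu-\operatorname{ch}E_1^\mu)$, where $\operatorname{ch}$ is the $G'$-equivariant Chern character. Let $\theta$ be one of its homogeneous components. Then $\theta$ vanishes on $\{f\ne0\}$, because $d_0$ is invertible there. Ideals of the completion are closed, so it suffices to write $\theta$ as a sum of elements (4).

**Step 2: $\theta$ is supported on nilpotent representations.** Let $F$ be the space of framings by $m$ vectors at each vertex of the new quiver. Let a superscript $\circ$ denote the locus where the framing generates. Consider
$$\pi:Y=(X'\times F)^\circ/G'\longrightarrow Z=X'/\!/G'.$$
The codimension of the non-spanning framings tends to infinity with $m$. So for large $m$, the groups $H^*_{G'}(X')$ and $H^*(Y)$ agree in any prescribed range of degrees, and we regard $\theta$ as a class on $Y$.

Let $o\in Z$ be the image of $0$. Its fibre $Y_0$ is the locus of nilpotent representations. Scaling $X'$ contracts $Z$ to $o$, and $\pi$ is proper and equivariant, so restriction gives $H^*(Y)\cong H^*(Y_0)$.

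At a point of $X'$, the covector $df$ is $(p,\tau)$-invariant, so it kills the other eigenspaces of $X$. Hence critical points of $f|_{X'}$ are graded Jacobi modules. By hypothesis, all critical points of $f$ on $Y$ lie in $Y_0$.

Decompose $R\pi_*\mathbb C$ into shifts of simple perverse sheaves, and let $\mathcal F$ be one that is not supported at $o$. The component of $\theta$ in this summand lies in some $H^j(Z,\mathcal F)=\mathcal H^j(\mathcal F)_o$, and it vanishes on $\{f\ne0\}$. We claim that it is zero.

- If $j\geq0$, then $\mathcal H^j(\mathcal F)_o=0$, since $\mathcal F$ is simple and not supported at $o$.
- If $j<0$, note that $\phi_f\mathcal F$ is perverse and supported at $o$, hence concentrated in degree $0$. By the triangle, $\mathcal H^j(\mathcal F)_o$ injects into the cohomology of the Milnor fibre. That fibre lies in $\{f\neq0\}$.

So $\theta$ lies in the summands supported at $o$, and it vanishes on $Y\setminus Y_0$.

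**Step 3: such classes are shuffle products.** Let $X_\prec\subseteq X'$ be the subspace where all entries $(\alpha:k\to l)$ with $k\prec l$ vanish. It consists of the representations that strictly lower the coordinate flag defined by $\prec$. Let $B_\prec\subseteq G'$ be the Borel subgroup fixing that flag, and set
$$Y_\prec=(X_\prec\times F)^\circ/B_\prec.$$
This is a smooth closed subvariety of the flag bundle $(X'\times F)^\circ/B_\prec$ over $Y$. It maps into $Y_0$, so it is proper. The images of the $Y_\prec$ cover $Y_0$, since a nilpotent representation strictly lowers some complete flag compatible with the vertices.

By Step 2, $\theta$ is Poincaré dual to a class from $H_*(Y_0)$. By Deligne's theorem, it is a sum of Gysin images of classes $h\in H^*(Y_\prec)$. The degrees of these classes do not depend on $m$. So for large $m$ they come from $H^*_{B_\prec}(X_\prec)=\mathbb C[y]$.

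The Gysin map first multiplies by the Euler class $\pm\Phi'_\prec$ of $X'/X_\prec$. It then integrates over the flag bundle, which is the operator $\pm\sum_\sigma\sigma(\,\cdot\,/\Delta')$. The result has the form (4). ∎

## 5. The orthosymplectic quivers satisfy the criterion

**Proposition 4.** *For every finite or non-special extended diagram of §2.2, all graded Jacobi modules are nilpotent.*

*Proof.* Let $V\neq0$ be a graded Jacobi module. By induction on the dimension, it suffices to find a nonzero nilpotent graded submodule. Every homogeneous operator on $V$ of weight $q^j\ne1$ is nilpotent.

We may assume that the diagram is extended. Otherwise, lengthen the body and attach a second head so that exactly one head has type B. Extend $W$ by admissible coefficients and $V$ by zero.

**Reduction to a chain.** For a head C3, the loop $\omega$ occurs only in the first two terms of (1). Indeed, the only other possibility is that $N-2$ is the neck of a fork. That diagram has $\Pi=v^{-1}v^{-1}v^2=1$ and is special.

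Now use $\omega+(\gamma_3/\gamma_1)\eta$ as a new loop. This change preserves weights and nilpotency. It replaces $(\gamma_3,\gamma_4)$ by $(0,\gamma_4-\gamma_2\gamma_3/\gamma_1)$. The remaining extra term is a nonzero multiple of $\rho(aa^*)^2$, as for C2.

For a head D, merge the tips into one space $V_{N-1}\oplus V_N$, and put $\rho=\operatorname{diag}(1,-1)$. The two edges from the neck become one edge, with return $L$ on this space. The two loops (D1), or the two arrows between the tips (D2), become one block-diagonal or block-antidiagonal operator $\omega$. Rescale one fork arrow so that the two wheels at the neck that involve the fork have equal coefficients. Then rescale the blocks of $\omega$ so that the terms at the tips become $\omega L$.

For a head C, set the tip $N$ aside.

We now have a chain of spaces $V_i$ joined by edges. Apart from the terms $\epsilon bb^*$ at tips of type C, we have $W=\sum W_i$. At an interior vertex, $W_i$ is $\omega L+\omega R$ or $LR$, where $L,R$ are the two returns. Here and below nonzero coefficients are omitted, and $\doteq$ means equality up to a nonzero scalar. At an end with return $L$, we have the following.

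| End | $W_i$ | $P=\partial W_i/\partial L$ | Further relations |
|---|---|---|---|
| B1 | $\rho^2L$ | $\rho^2$ | $\rho L=-L\rho$ |
| B2 | $\omega L+\omega\rho^2$ | $\omega$ | $L\doteq\rho^2$, $\ \rho\omega=-\omega\rho$ |
| D | $\omega L$ | $\omega$ | $\rho\omega=\pm\omega\rho$, $\ \rho L=\mp L\rho$ |
| C1 | $\omega L+\rho\omega^2$ | $\omega$ | $L\doteq\rho\omega+\omega\rho$, $\ bb^*=0$, $\ \epsilon b\doteq b\omega^2$ |
| C2, C3 | $\rho L^2$ | $\rho L+L\rho$ | $bb^*=0$, $\ \epsilon b\doteq bL^2$ |

**A submodule.** Let $a:i\to j$ and $a^*$ form any edge of the chain. Put $L_i=a^*a$, $L_j=aa^*$, $P_i=\partial W_i/\partial L_i$ and $P_j=\partial W_j/\partial L_j$. The Jacobi relations of this edge are
$$aP_i=-P_ja,\qquad P_ia^*=-a^*P_j.$$
So $L_i$ and $P_i$ commute. Both are nilpotent, having weights $q^{\pm2}$ and $q^{\mp2}$. Hence
$$K_i=\ker L_i\cap\ker P_i$$
is nonzero whenever $V_i$ is. The same relations give $aK_i\subseteq K_j$ and $a^*K_j\subseteq K_i$.

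At an interior vertex, the two edges define the same $K_i$. Without a loop, both give $\ker L\cap\ker R$. With a loop, its Jacobi relation is $L\doteq R$, and both give $\ker L\cap\ker\omega$.

At an end, $\rho$ preserves $K_i$. In types B and D, this holds because $\rho$ commutes or anticommutes with each of $L$ and $P$. In type D, it follows that $K_i$ is the direct sum of its parts at the two tips.

In type C, put $\xi=\omega$ for C1 and $\xi=L$ otherwise. Then $K_i=\ker\xi\cap\ker(\rho\xi+\xi\rho)$. Since $\rho^2=0$, the operator $\rho$ commutes with $\rho\xi+\xi\rho$. Also $\xi\rho=-\rho\xi=0$ on $K_i$. So $\rho K_i\subseteq K_i$. At the tip we take the subspace $bK_i$, which is killed by $\epsilon$ and sent into $K_i$ by $b^*$.

These subspaces form a graded submodule $K$. It is nonzero unless $V$ is concentrated at tips of type C. In that case only the nilpotent loops $\epsilon$ act, and we are done.

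**This submodule is nilpotent.** On $K$, all returns of the chain vanish, as do all the operators $\omega$ and $\epsilon$. Moreover, $\rho^2=0$ on $K$ in types B and C. In type D, $\rho^2=1$, and the projections to the tips are $(1\pm\rho)/2$.

So a long path acts on $K$ as a linear combination of long walks along the chain that reverse direction only at an end, applying $\rho$ once there. Such a walk contains a high power of a full round trip. The weight of a round trip is exactly the left side of (2). It is not $1$, so a round trip acts nilpotently. ∎

Theorem 3 and Proposition 4 give $\operatorname{Im}\iota=\mathring{\mathcal S}$ with no use of wheel conditions or of the equality $\mathcal S=\mathring{\mathcal S}$.
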